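\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\EE}{\mathbb E_\mu}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Euclidean Ramsey Theory for Large Separated Configurations]{Euclidean Ramsey Theory for Large Separated Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
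Call a finite set $K\subset\E^d$ unavoidable if every red--blue coloring of $\E^d$ without two red points at distance one contains a blue congruent copy of $K$. Conlon and Fox proved that an unavoidable $1$-separated set of diameter at most $R$ has at most $2^{O(d)}\log R$ points. The known lower bounds, which go back to Szlam, do not grow with $R$. We show that the largest such set has $2^{\Theta(d)}\log R$ points for $d\ge3$ and $R\ge2$. In particular, there is a fixed ratio for which geometric progressions of every length are unavoidable in $\E^3$. In the plane we find unavoidable sets with $\Omega(\sqrt{\log R})$ points, so the diameter cannot be removed from the Conlon--Fox theorem in any dimension $d\ge2$. No measurability is assumed. The proofs use the averaging method of Hoff, Hu, and Liu, which rests on a rigidity theorem of OpenAI, together with a multiscale covering of distance-avoiding sets on spheres.
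\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Euclidean Ramsey theory began with the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus on the point sets that colorings of Euclidean space are forced to contain \cite{Erdos1973,Erdos1975}. Let $\E^d$ be $d$-dimensional Euclidean space, and let $\ell_m$ consist of $m$ collinear points with unit gaps. The notation $\E^d\to(X,Y)$ says that each red--blue coloring of $\E^d$ has a red congruent copy of $X$ or a blue congruent copy of $Y$. We call $K$ \emph{unavoidable} in $\E^d$ if $\E^d\to(\ell_2,K)$.

\subsection{Separated configurations}

In the plane, all three-point sets are unavoidable \cite{Erdos1975}, and Juh\'asz extended this to four points \cite{Juhasz}. Csizmadia and T\'oth found an eight-point set that can be avoided \cite{CT}. Szlam observed that $K$ is unavoidable whenever $|K|$ is less than the chromatic number of $\E^d$ \cite{Szlam}. With the recent bounds of OpenAI \cite{OpenAI} and Davies \cite{Davies}, this covers five points in the plane and $(2+o(1))^d$ points in high dimensions. Among particular planar sets, Tsaturian handled $\ell_5$ \cite{Tsaturian}, and Hoff, Hu, and Liu handled $\ell_7$ \cite{HHL}.

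Size alone is no obstacle, since the unit sphere about a red point is entirely blue. The natural question concerns \emph{$1$-separated} sets, in which all distances are at least one. Put
\[
f_d(R)=\max\bigl\{|K|:K\subset\E^d\text{ is $1$-separated},\ \operatorname{diam}K\le R,\ \E^d\to(\ell_2,K)\bigr\}.
\]
Answering a question of Erd\H{o}s et al., Conlon and Fox \cite{CF} showed that long lines can be avoided in every dimension. Their general theorem is that
\begin{equation}\label{eq:CF}
f_d(R)\le10^{4d}\log_2(R+1)\qquad(R>1).
\end{equation}
See Currier, Mody, Xie, and Zhang \cite{CMXZ} for later work on the upper bounds. Szlam's argument shows that the exponential factor in \eqref{eq:CF} is needed. The logarithm enters through a union bound over the copies of $K$, and this leaves open whether the diameter has to appear at all. We know of no earlier lower bound that tends to infinity with $R$, in any fixed dimension.

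Our main result determines the dependence on the diameter in every dimension above two.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $d\ge3$ and $R\ge2$,
\[
f_d(R)\ge c\,2^{d/13}\log_2R.
\]
\end{theorem}

Thus \eqref{eq:CF} has the correct form in both parameters. We have not tried to optimize the base of the exponential.

\subsection{Lacunary configurations}

The sets responsible for the logarithm lie on a line. Let $\F$ be the field of real algebraic numbers, and for $d\ge3$ set
\begin{equation}\label{eq:constants}
\lambda=(4d)^{24d},\qquad s=\max\bigl\{1,\lfloor2^{(d-13)/12}\rfloor\bigr\}.
\end{equation}

\begin{theorem}\label{thm:space}
Let $d\ge3$. Suppose that a finite set $K\subset\F$ is contained in $\bigcup_{j\ge1}[\lambda^j,2\lambda^j]$ and has at most $s$ points in each of these intervals. Then $\E^d\to(\ell_2,K)$.
\end{theorem}

For example, $\E^3\to(\ell_2,\{\lambda,\lambda^2,\ldots,\lambda^n\})$ for every $n$, with $\lambda=12^{72}$. In the plane, our ratio has to grow with the number of points.

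\begin{theorem}\label{thm:plane}
There is an absolute constant $C_1$ with the following property. If $z_1,\ldots,z_n\in\F^2$ satisfy $|z_1|\ge1$ and $|z_{j+1}|\ge C_116^n|z_j|$ for $j<n$, then $\E^2\to(\ell_2,\{z_1,\ldots,z_n\})$. Consequently,
\[
f_2(R)\ge\bigl(\tfrac12-o(1)\bigr)\sqrt{\log_2R}.
\]
\end{theorem}

So $f_d$ is unbounded for every $d\ge2$. The planar bound does not match \eqref{eq:CF}, and we do not determine the order of $f_2$. Table~\ref{tab:results} summarizes the situation.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Theorem&Dimension&Prior lower bound&New lower bound&Upper bound\\
\midrule
\ref{thm:plane}&$d=2$&constant&$\Omega(\sqrt{\log R})$&$O(\log R)$\\
\ref{thm:main}&fixed $d\ge3$&constant&$\Omega(\log R)$&$O(\log R)$\\
\ref{thm:main}&$d\to\infty$&$2^{\Omega(d)}$&$2^{\Omega(d)}\log R$&$2^{O(d)}\log R$\\
\bottomrule
\end{tabular}
\caption{Bounds for $f_d(R)$.}
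\label{tab:results}
\end{table}

\subsection{Methods}

The starting point is the method of Hoff, Hu, and Liu \cite{HHL}, which extends the inequalities of Sz\'ekely \cite{Szekely} and of de Oliveira Filho and Vallentin \cite{OV} to arbitrary colorings. One averages the coloring over an amenable group of algebraic motions and takes the expectation of a local inequality. A theorem of OpenAI \cite{OpenAI} shows that discontinuous characters contribute nothing to the pair correlations, which are therefore Bessel integrals. All three of our theorems depend on that result, quoted below as Theorem~\ref{thm:rigidity}.

In \cite{HHL} the Bessel integrals are estimated numerically for particular small configurations. We use their uniform continuity: if red pairs never occur at distance one, they are rare at distances close to one. Theorem~\ref{thm:plane} shows how this helps. A rotation that moves $z_j$ by one unit barely moves $z_1,\ldots,z_{j-1}$. Hence we can make the points blue one at a time, unless we meet a red pair at nearly unit distance. There are fewer than $4^n$ such pairs to consider, and on average none of them is red.

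This union bound is the reason for the factor $16^n$, and removing it takes more work. For $d\ge3$ we first replace the red set by a measurable set containing it. Each point of $K$ then moves on a sphere of dimension at least two, where avoiding a distance forces regularity in \emph{every} patch. We cover a distance-avoiding set by one coarse set and a sequence of very sparse fine sets, and we dodge all of these scale by scale.

The passage to a measurable set follows the planar argument of \cite{OpenAI,HHL}, with an extra step for the remaining directions. Transfers of chromatic numbers in higher dimensions were found by Davies \cite{Davies} and by Koshelev, Kupavskii, and Voronov \cite{KKV}; we do not use them. Smoothing at widely separated scales is central to the work of Bourgain \cite{Bourgain} and Bukh \cite{Bukh} on measurable sets. The final induction is modeled on the treatment of lacunary sequences by Peres and Schlag \cite{PS}.

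\section{Invariant measures and their continuous part}\label{sec:measures}

\subsection{Averaging a coloring}

Fix $d\ge2$ and a finite set $K\subset\F^d$. Let $\mathcal X$ be the set of red--blue colorings of $\F^d$ with no red $\ell_2$ and no blue congruent copy of $K$. It is compact and metrizable in the product topology. To prove $\E^d\to(\ell_2,K)$ it suffices to show that $\mathcal X$ is empty, so we assume throughout this section that it is not.

Identify $\R^2$ with $\mathbb C$, and let $\Theta$ be the group of elements of $\F^2$ of modulus one. It acts on $\F^d=\F^2\times\F^{d-2}$ by rotating the first factor. The group $\F^d\rtimes\Theta$ is solvable, hence amenable, and it acts on $\mathcal X$ by homeomorphisms. Therefore $\mathcal X$ carries an invariant Borel probability measure $\mu$, obtained as in \cite{HHL} from averages over F\o lner sets.

Let $r\in L^2(\mu)$ indicate that the origin is red. Write $T_z$ for the unitary translation operators, so that $T_zr$ indicates that $z$ is red, and put $C(z)=\EE[r\,T_zr]$. Then $C(z)=0$ whenever $z\in\F^d$ and $|z|=1$.

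Let $\cH'$ consist of the functions $f\in L^2(\mu)$ with $\|T_zf-f\|_2\to0$ as $z\to0$ in $\F^2\times\{0\}$. Define $\cH\subseteq\cH'$ in the same way, letting $z\to0$ in all of $\F^d$. Both are closed subspaces, preserved by translations and by $\Theta$. They contain the constants and are closed under conjugation and absolute values, so each is the $L^2$-space of a sub-$\sigma$-algebra. The orthogonal projections onto them are thus conditional expectations, and they commute with the group action. Let $q'$ and $q$ be the projections of $r$ onto $\cH'$ and $\cH$; both take values in $[0,1]$.

By continuity, $T_z$ extends to $z\in\R^2\times\F^{d-2}$ on $\cH'$ and to $z\in\R^d$ on $\cH$. The extended operators are isometries that preserve constants and lattice operations.

\subsection{Pair correlations in a coordinate plane}

Let $D$ be the dual of the discrete group $\F^2$. Let $D_c\subset D$ be the Borel subgroup of characters $w\mapsto e^{i\xi\cdot w}$ with $\xi\in\R^2$. We use the following result \cite[Theorem~2.3]{OpenAI}.

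\begin{theorem}[OpenAI]\label{thm:rigidity}
If a $\Theta$-invariant Borel probability measure on $D$ gives no mass to $D_c$, then it is the Haar measure of $D$.
\end{theorem}

The translations by $\F^2\times\{0\}$ give each $f\in L^2(\mu)$ a spectral measure $\nu_f$ on $D$. If $\nu_f$ is carried by $D_c$, then $f\in\cH'$ by dominated convergence. Conversely, if $f\in\cH'$, then $\nu_f$ is carried by $D_c$, by Bochner's theorem on $\R^2$ and the uniqueness of Fourier coefficients on $D$. So $\cH'$ is the spectral subspace of $D_c$, and $\nu_f(D_c)=0$ when $f\perp\cH'$.

\begin{lemma}\label{lem:plane-part}
If $z=(w,v)\in\F^2\times\F^{d-2}$ and $w\ne0$, then $C(z)=\EE[q'\,T_zq']$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the complex space of $\Theta$-fixed vectors orthogonal to $\cH'$. For $f\in\mathcal N$, the measure $\nu_f$ is $\Theta$-invariant and vanishes on $D_c$. By Theorem~\ref{thm:rigidity} it is a multiple of Haar measure, so $\langle f,T_{(w,0)}f\rangle=0$. Polarization gives $\langle f,T_{(w,0)}g\rangle=0$ for all $f,g\in\mathcal N$.

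Both $h=r-q'$ and $T_{(0,v)}h$ lie in $\mathcal N$, since $\Theta$ fixes $r$ and commutes with $T_{(0,v)}$. Hence $\EE[h\,T_zh]=0$. The cross terms between $q'$ and $h$ vanish because $T_z$ preserves $\cH'$ and its orthogonal complement.
\end{proof}

When $d=2$, the spectral measure of $q'$ is a measure on $\R^2$ of mass at most one. It is invariant under the dense subgroup $\Theta$, and hence under all rotations. This recovers the representation used in \cite{HHL}: for some measure $\nu$ on $[0,\infty)$ of mass at most one,
\begin{equation}\label{eq:bessel}
C(z)=\int J_0(t|z|)\,d\nu(t)\qquad(z\in\F^2\setminus\{0\}).
\end{equation}

\subsection{Continuity in the remaining directions}

Now let $d\ge3$. The measure $\mu$ is invariant under rotations of only one plane, but the unit-distance condition makes up for this.

\begin{lemma}\label{lem:all-directions}
For every unit vector $u\in\R^d$, we have $\EE[q\,T_uq]=0$.
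\end{lemma}

\begin{proof}
For $v\in\F^{d-2}$ with $|v|<1$, put $\rho(v)=\sqrt{1-|v|^2}\in\F$ and
\[
g_v=\int_{\mathbb S^1}T_{(\rho(v)e,v)}q'\,de,
\]
where $de$ is normalized arc length. Then $g_v\ge0$ and $g_v\in\cH'$. Lemma~\ref{lem:plane-part} gives $\EE[q'\,T_{(\rho(v)e,v)}q']=0$ for $e\in\Theta$, and so for all $e$ by continuity. Thus $q'$ vanishes almost surely on the countable union $Y=\bigcup_v\{g_v>0\}$.

We claim that $\one_Y\in\cH$. Since $\one_Y\in\cH'$, only translations by $(0,h)$ need to be considered. Define $Y_h$ by $\one_{Y_h}=T_{(0,h)}\one_Y$. For fixed $v$ and small $h\in\F^{d-2}$, the function
\[
T_{(0,h)}g_{v-h}=\int_{\mathbb S^1}T_{(\rho(v-h)e,v)}q'\,de
\]
vanishes outside $Y_h$. It tends to $g_v$ in $L^2$ as $h\to0$, because only the radius depends on $h$. Hence $\mu(\{g_v>0\}\setminus Y_h)\to0$ for each $v$. Approximating $Y$ by a finite subunion gives $\mu(Y\setminus Y_h)\to0$, and the claim follows since $\mu(Y_h)=\mu(Y)$.

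By the claim, $\EE[q\one_Y]=\EE[q'\one_Y]=0$, so $qg_v=0$ almost surely. Projecting $g_v$ onto $\cH$, we find
\[
0=\EE[qg_v]=\int_{\mathbb S^1}\EE[q\,T_{(\rho(v)e,v)}q]\,de.
\]
The integrand is continuous and nonnegative, so it is identically zero. The vectors $(\rho(v)e,v)$ are dense in $\Sp$, which completes the proof.
\end{proof}

Let $\sigma$ be normalized surface measure on $\Sp$. For $0<\delta\le1$, let $\pi_\delta$ be the rotation-invariant probability measure on pairs of points of $\Sp$ at Euclidean distance $\delta$. For real $f\in L^2(\sigma)$, put
\[
\cE_\delta(f)=\int f(v)f(v')\,d\pi_\delta(v,v').
\]

\begin{proposition}\label{prop:transfer}
Let $d\ge3$, and let $K\subset\F\cap[1,\infty)$ be finite, regarded as a subset of a coordinate axis. If $\mathcal X$ is nonempty, then there are measurable sets $A_k\subseteq\Sp$, for $k\in K$, such that
\[
\cE_{1/k}(\one_{A_k})=0\quad(k\in K),\qquad\sigma\Bigl(\bigcup_{k\in K}A_k\Bigr)=1.
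\]
\end{proposition}

\begin{proof}
Let $\bar r=\one_{\{q>0\}}\in\cH$. Since $\EE[r(1-\bar r)]=\EE[q(1-\bar r)]=0$, we have $r\le\bar r$ almost surely. For $v\in\Sp\cap\F^d$, the set $Kv$ contains a red point. Therefore
\begin{equation}\label{eq:noblue}
\EE\prod_{k\in K}(1-T_{kv}\bar r)=0,
\end{equation}
and by continuity this holds for every $v\in\Sp$. Also $\bar r=\lim_n\min\{1,nq\}$, so Lemma~\ref{lem:all-directions} gives
\begin{equation}\label{eq:nored}
\EE[T_x\bar r\cdot T_y\bar r]=0\qquad(x,y\in\R^d,\ |x-y|=1).
\end{equation}

Choose Borel maps $x\mapsto x_n$ from $\R^d$ to $\F^d$ with $\|T_{x_n}\bar r-T_x\bar r\|_2\le2^{-n}$, and set $H(x,\omega)=\limsup_nT_{x_n}\bar r(\omega)$. This function is jointly measurable and $\{0,1\}$-valued. For every $x$, it equals $T_x\bar r$ almost surely. Integrate \eqref{eq:noblue} against $\sigma$, and integrate \eqref{eq:nored} at $(x,y)=(kv,kv')$ against $\pi_{1/k}$. By Fubini's theorem, the sets $A_k=\{v:H(kv,\omega)=1\}$ have the required properties for almost every $\omega$.
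\end{proof}

\subsection{Spherical kernels}

Continue to assume $d\ge3$. Let $M_\delta f(v)$ be the mean of $f$ over the points of $\Sp$ at distance $\delta$ from $v$. The operator $M_\delta$ is self-adjoint, and $\cE_\delta(f)=\langle f,M_\delta f\rangle$. If $\delta=2\sin(\varphi/2)$, the Funk--Hecke formula says that $M_\delta$ multiplies spherical harmonics of degree $l$ by $G_l(\cos\varphi)$. Here $G_l$ is the Gegenbauer polynomial of index $d/2-1$, normalized by $G_l(1)=1$.

\begin{lemma}\label{lem:smooth}
If $0<\delta,\delta'\le1$, $f\in L^2(\sigma)$, and $h=M_\delta f$, then
\[
\int|h(v)-h(v')|^2\,d\pi_{\delta'}(v,v')\le16\sqrt d\,\frac{\delta'}{\delta}\,\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $\delta=2\sin(\varphi/2)$ and $\delta'=2\sin(\psi/2)$, so that $\sin\varphi\ge\delta/2$ and $\psi\le2\delta'$. If $f_l$ is the component of $f$ of degree $l$, the integral equals
\[
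2\sum_{l\ge1}\bigl(1-G_l(\cos\psi)\bigr)G_l(\cos\varphi)^2\|f_l\|_2^2.
\]
It is therefore enough to prove
\begin{equation}\label{eq:gegenbauer}
1-G_l(\cos\psi)\le l\psi,\qquad G_l(\cos\varphi)^2\le\frac{2\sqrt d}{l\sin\varphi}.
\end{equation}
The first bound is Bernstein's derivative inequality \cite[Theorem~1.22.1]{Szego}, because $G_l(\cos\psi)$ is a trigonometric polynomial of degree $l$ bounded by one.

For the second, Laplace's integral \cite[Eq.~18.10.4]{DLMF} expresses $G_l(\cos\varphi)$ as the mean of $(\cos\varphi+i\omega_1\sin\varphi)^l$ over $\omega\in\mathbb S^{d-2}$. Condition on $\rho=(\omega_1^2+\omega_2^2)^{1/2}$. By the case $d=3$ of the same formula, the conditional mean is $a^lP_l(\cos\varphi')$, where $P_l$ is the Legendre polynomial and
\[
a\cos\varphi'=\cos\varphi,\qquad a\sin\varphi'=\rho\sin\varphi,\qquad0<a\le1.
\]
The bound $|P_l(\cos\varphi')|\le(l\sin\varphi')^{-1/2}$ \cite[Theorem~7.3.3]{Szego} shows that this mean has modulus at most $(l\rho\sin\varphi)^{-1/2}$.

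For $d=3$ we have $\rho=1$. For $d\ge4$ and $0\le y\le1$, the probability that $\rho^2\le y$ is $1-(1-y)^{(d-3)/2}\le dy$. In both cases the mean of $\rho^{-1/2}$ is at most $\int_0^\infty\min\{1,dx^{-4}\}\,\mathrm dx=\frac43d^{1/4}$. This proves \eqref{eq:gegenbauer}.
\end{proof}

\section{Lacunary configurations in the plane}\label{sec:plane}

Let $K=\{z_1,\ldots,z_n\}$ be as in Theorem~\ref{thm:plane}, and put $\Lambda=C_116^n$, with $C_1\ge1$ to be chosen. Take $u_j\in\Theta$ with $|u_j-1|=1/|z_j|$. For $a\in\{0,1\}^n$, let $\theta_a=\prod_ju_j^{a_j}$. Our configuration is the union of the $2^n$ rotated copies $\theta_aK$.

For distinct $a,b\in\{0,1\}^n$, let $j(a,b)$ be the first index at which they differ. If $j=j(a,b)$, then
\begin{equation}\label{eq:near-unit}
\bigl||\theta_az_j-\theta_bz_j|-1\bigr|\le\frac2{\Lambda-1}.
\end{equation}
Indeed, deleting the factors $u_i$ with $i>j$ leaves two points at distance exactly one. It moves each point by at most $|z_j|\sum_{i>j}|z_i|^{-1}\le1/(\Lambda-1)$.

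Write $r_z$ for the indicator that $z$ is red, and define
\[
\mathcal L=-1+\sum_{\{a,b\}}r_{\theta_az_{j(a,b)}}\,r_{\theta_bz_{j(a,b)}},
\]
where the sum is over unordered pairs of distinct strings.

\begin{lemma}\label{lem:plane-local}
If none of the sets $\theta_aK$ is entirely blue, then $\mathcal L\ge0$.
\end{lemma}

\begin{proof}
Suppose that every term in the sum vanishes. We choose $a_1,\ldots,a_n$ in order. Given $a_1,\ldots,a_{j-1}$, there is a value of $a_j$ for which $\theta_bz_j$ is blue for \emph{every} string $b$ beginning with $a_1,\ldots,a_j$. Otherwise the two values would supply a red pair counted by the sum. For the string $a$ obtained in this way, all of $\theta_aK$ is blue.
\end{proof}

\begin{proposition}\label{prop:plane-kernel}
There is an absolute constant $C_0$ such that, for $t\ge0$ and $|y-1|\le1/2$,
\[
|J_0(yt)-J_0(t)|\le2C_0|y-1|^{1/2}.
\]
\end{proposition}

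\begin{proof}
The standard asymptotics for Bessel functions \cite[Sec.~10.17]{DLMF} give a constant $C_0$ such that $|J_0(x)|$ and $|J_0'(x)|$ are at most $C_0x^{-1/2}$ for $x>0$. For $t>0$, the difference is then bounded both by $2C_0(t/2)^{-1/2}$ and by $C_0(t/2)^{-1/2}t|y-1|$. Take the geometric mean of these bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that $\mathcal X$ is nonempty. Since $C$ vanishes on unit vectors, \eqref{eq:bessel} gives $\int J_0(t)\,d\nu(t)=0$. Subtracting this from \eqref{eq:bessel} and using Proposition~\ref{prop:plane-kernel}, we obtain $C(z)\le2C_0\bigl||z|-1\bigr|^{1/2}$ whenever $\bigl||z|-1\bigr|\le1/2$. The sum in $\mathcal L$ has fewer than $4^n/2$ terms. By Lemma~\ref{lem:plane-local} and \eqref{eq:near-unit},
\[
0\le\EE[\mathcal L]\le-1+4^nC_0\sqrt{\frac2{\Lambda-1}}.
\]
The right side is negative if $C_1=1+3C_0^2$, a contradiction.

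Finally, the points $z_j=(\lceil\Lambda\rceil^j,0)$ form a $1$-separated set of diameter at most $2^{4n^2+O(n)}$. This gives the bound on $f_2(R)$.
\end{proof}

\section{Distance-avoiding sets on spheres}\label{sec:spheres}

From now on $d\ge3$, the numbers $\lambda$ and $s$ are given by \eqref{eq:constants}, and
\[
m=d-1,\quad L=\sqrt\lambda=(4d)^{12d},\quad\Gamma=(4d)^d,\quad\tau=\frac1{32s},\quad\alpha=\min\bigl\{\tfrac12,2^{-m/12}\bigr\}.
\]
Note that $s\alpha\le1/2$ and $s\le2^{d/12}$.

\subsection{Cells}

Parametrize the upper hemisphere by $u\mapsto(u,\sqrt{1-|u|^2})$, where $u\in\R^m$. We use this map only on the ball $|u|\le2\sqrt m/L$. There it is $2$-Lipschitz, its inverse is $1$-Lipschitz, and its Jacobian lies between $1$ and $1.01$.

For $i\ge0$, divide $[0,1/L)^m$ into half-open cubes of side $L^{-2i-1}$. Their images are the \emph{cells of level $i$}, and we call $L^{-2i-1}$ their \emph{side}. These partitions are nested. The single cell of level zero is denoted by $W_0$.

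\begin{lemma}\label{lem:cells}
Let $P$ be the operator that averages over the cells of one level, and let $b$ be their side. For $0<\delta\le1$ and $f\in L^2(\sigma)$,
\[
\|(I-P)M_\delta f\|_{L^2(W_0)}\le\Gamma\sqrt{b/\delta}\,\|f\|_2.
\]
\end{lemma}

\begin{proof}
Put $h=M_\delta f$. The square of the left side is
\[
\sum_Q\frac1{2\sigma(Q)}\int_Q\int_Q|h(v)-h(v')|^2\,d\sigma(v)\,d\sigma(v'),
\]
summed over the cells $Q$ of this level. Each cell has diameter at most $\Delta=2\sqrt m\,b$. On pairs at distance at most $\Delta$, the measure $\sigma\times\sigma$ is a mixture of the measures $\pi_{\delta'}$ with $\delta'\le\Delta$. Its total mass there is the measure of a cap of Euclidean radius $\Delta$. Such a cap has area at most $2(2\Delta)^m$, while each cell has area at least $b^m$. By Lemma~\ref{lem:smooth}, the sum is at most
\[
(4\sqrt m)^m\cdot16\sqrt d\,\frac\Delta\delta\,\|f\|_2^2\le\Gamma^2\,\frac b\delta\,\|f\|_2^2.\qedhere
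\]
\end{proof}

\subsection{The local inequality}

The next configuration is the classical one of Frankl and Wilson \cite{FW}.

\begin{lemma}\label{lem:FW}
There is a set $X\subset\R^m$ with $2\le|X|\le2^m$, lying on a sphere of radius at most one about the origin, in which every subset without a unit distance has at most $\alpha|X|$ points.
\end{lemma}

\begin{proof}
For $m\le12$, take two opposite points at distance one. Otherwise choose a prime $p$ with $m/12\le p\le m/6$. Let $X$ consist of the indicator vectors of the $(2p-1)$-subsets of a $6p$-set, divided by $\sqrt{2p}$. A unit distance corresponds to an intersection of size $p-1$. By the Frankl--Wilson theorem, a family without such an intersection has at most $\binom{6p}{p-1}$ members, and $\binom{6p}{p-1}\le2^{-p}\binom{6p}{2p-1}$.
\end{proof}

\begin{lemma}\label{lem:sphere-local}
Let $j\ge1$ and $0<\delta\le\lambda^{-j}$. If $V$ is a measurable subset of a cell $Q$ of level $j-1$, then
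\[
\sigma(V)\le1.1\,\alpha\,\sigma(Q)+2^m\cE_\delta(\one_V).
\]
\end{lemma}

\begin{proof}
Let $Q^+$ be the set of points of $\Sp$ within distance $2\delta$ of $Q$. The side of $Q$ is at least $L\delta$, so
\[
\sigma(Q^+)\le1.01(1+4/L)^m\sigma(Q)\le1.1\,\sigma(Q).
\]
The map $x\mapsto(\delta x,\sqrt{1-\delta^2|x|^2})$ sends $X$ onto a copy $X'\subset\Sp$ of $\delta X$, whose diameter is at most $2\delta$. Fix $x_0\in X'$. For every $U\in\mathrm{SO}(d)$,
\[
\sum_{x\in X'}\one_V(Ux)-\sum_{\substack{\{x,y\}\subseteq X'\\|x-y|=\delta}}\one_V(Ux)\one_V(Uy)\le\alpha|X|\,\one_{Q^+}(Ux_0).
\]
To see this, note that the left side is zero unless $Ux_0\in Q^+$. In general it is at most $\alpha|X|$, since deleting one point from each counted pair leaves a set without the distance $\delta$. Average over $U$ and divide by $|X|$. There are at most $2^m|X|$ pairs in the second sum, and each has mean $\cE_\delta(\one_V)$.
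\end{proof}

\subsection{A covering at all scales}

A distance-avoiding set can oscillate at arbitrarily fine scales. The following proposition covers it by sets whose density falls rapidly as their scale becomes finer.

\begin{proposition}\label{prop:cover}
Let $j\ge1$, $N\ge0$, and $\lambda^{-j}/2\le\delta\le\lambda^{-j}$. If $A\subseteq\Sp$ is measurable and $\cE_\delta(\one_A)=0$, then
\[
A\cap W_0\subseteq V\cup B_0\cup\cdots\cup B_N
\]
for measurable subsets $V,B_0,\ldots,B_N$ of $W_0$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ is a union of cells of level $j$, and it has relative measure at most $0.6/s$ in every cell of level $j-1$.
\item[(ii)] $B_t$ has relative measure at most $\tau^{2^t}$ in every cell of level $j-1+2^t$.
\item[(iii)] For $t<N$, the set $B_t$ is a union of cells of level $j-1+2^{t+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work inside one cell $Q$ of level $j-1$ and take unions at the end. Let $P_t$ average over the cells of level $j-1+2^t$. Starting from $V_{N+1}=A\cap Q$, define
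\[
V_t=\bigl\{P_t\one_{V_{t+1}}\ge\tau^{2^t}\bigr\},\qquad B_t=V_{t+1}\setminus V_t\qquad(t=N,N-1,\ldots,0),
\]
and put $V=V_0$. A point of $V_{N+1}$ outside $V_0$ lies in $B_t$ for the largest $t$ such that it is not in $V_t$. This gives the covering. Properties (ii) and (iii), and the first half of (i), follow from the definitions.

It remains to bound $\sigma(V_0)$. The cells used by $P_t$ have side $\lambda^{-j}L^{1-2^{t+1}}\le2\delta L^{-2^t}$. For $f=\one_{V_{t+1}}$, the symmetry of $M_\delta$ and Lemma~\ref{lem:cells} give
\[
\cE_\delta(P_tf)-\cE_\delta(f)=-\bigl\langle f,(I-P_t)M_\delta(P_tf+f)\bigr\rangle\le4\Gamma L^{-2^t/2}\sigma(Q).
\]
We have $\one_{V_t}\le\tau^{-2^t}P_tf$, and $\cE_\delta$ is monotone on nonnegative functions. Hence
\[
\cE_\delta(\one_{V_t})\le\tau^{-2^{t+1}}\Bigl(\cE_\delta(\one_{V_{t+1}})+4\Gamma L^{-2^t/2}\sigma(Q)\Bigr).
\]
Iterate this from $\cE_\delta(\one_{V_{N+1}})=0$, using $2+4+\cdots+2^{t+1}\le4\cdot2^t$. Since $\tau^{-4}L^{-1/2}\le1/2$, the result is
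\[
\frac{\cE_\delta(\one_{V_0})}{\sigma(Q)}\le4\Gamma\sum_{t\ge0}\bigl(\tau^{-4}L^{-1/2}\bigr)^{2^t}\le8\Gamma\tau^{-4}L^{-1/2}\le\frac{2^{-m}}{20s}.
\]
For the last step, note that
\[
160\cdot2^ms(32s)^4\Gamma\le2^{28+2d}(4d)^d\le(4d)^{6d}=L^{1/2}.
\]
Lemma~\ref{lem:sphere-local} now yields $\sigma(V_0)/\sigma(Q)\le1.1\alpha+0.05/s\le0.6/s$.
\end{proof}

\section{Lacunary configurations in higher dimensions}\label{sec:space}

Let $K$ be as in Theorem~\ref{thm:space}. Put $K_j=K\cap[\lambda^j,2\lambda^j]$, and choose $n\ge1$ with $K=K_1\cup\cdots\cup K_n$.

\begin{proposition}\label{prop:escape}
If the measurable sets $A_k\subseteq\Sp$ satisfy $\cE_{1/k}(\one_{A_k})=0$ for all $k\in K$, then $\sigma\bigl(\bigcup_{k\in K}A_k\bigr)<1$.
\end{proposition}

\begin{proof}
Choose $N$ so large that
\begin{equation}\label{eq:N}
ns\,32^{-2^N}<4^{-n-2^N}.
\end{equation}
Apply Proposition~\ref{prop:cover} to each $A_k$ with $k\in K_j$ and $\delta=1/k$. Taking unions over the at most $s$ elements of $K_j$ gives sets $V^j,B_0^j,\ldots,B_N^j$ that together cover $W_0\cap\bigcup_{k\in K_j}A_k$. They satisfy (i)--(iii), with the density bounds replaced by $0.6$ and $s\tau^{2^t}$.

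For $i\ge1$, let $W_i$ be obtained from $W_0$ by removing
\[
V^j\quad(j\le i)\qquad\text{and}\qquad B_t^j\quad(t<N,\ j-1+2^{t+1}\le i).
\]
Then $W_i$ is a union of cells of level $i$. We show by induction that
\begin{equation}\label{eq:survive}
\sigma(W_i)\ge\tfrac14\,\sigma(W_{i-1}).
\end{equation}

At step $i$ we remove $V^i$, if $i\le n$. It takes at most a fraction $0.6$ of $W_{i-1}$. For each $t<N$ we also remove at most one set $B_t^j$, the one with $j=i+1-2^{t+1}$. This set has relative measure at most $s\tau^{2^t}$ in each cell of level $j-1+2^t=i-2^t$. Since $W_{i-2^t}$ is a union of such cells and contains $W_{i-1}$, the induction hypothesis gives
\[
\sigma(W_{i-1}\cap B_t^j)\le s\tau^{2^t}\sigma(W_{i-2^t})\le\frac s4(4\tau)^{2^t}\sigma(W_{i-1}).
\]
The sum over $t$ is at most $2s\tau\,\sigma(W_{i-1})=\sigma(W_{i-1})/16$. As $1-0.6-1/16>1/4$, this proves \eqref{eq:survive}.

By step $i=n-1+2^N$, every set other than $B_N^1,\ldots,B_N^n$ has been removed, and $\sigma(W_i)\ge4^{-n-2^N}\sigma(W_0)$. These remaining sets have total measure at most $ns\tau^{2^N}\sigma(W_0)$, which is smaller by \eqref{eq:N}. Thus a subset of $W_i$ of positive measure misses every $A_k$.
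\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
If $\mathcal X$ were nonempty, Proposition~\ref{prop:transfer} would produce sets $A_k$ that contradict Proposition~\ref{prop:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that
\begin{equation}\label{eq:final}
f_d(R)\ge\frac{s\log_2R}{2\log_2\lambda}\qquad(R\ge2).
\end{equation}
This suffices, because $s\ge2^{d/12}/5$ and $\log_2\lambda=24d\log_2(4d)$.

Suppose first that $R\ge\lambda$, and put $n=\lfloor\log R/\log\lambda\rfloor$. The set
\[
K=\{\lambda^j+i:1\le j\le n,\ 0\le i<s\}
\]
consists of $sn$ distinct integers and has diameter at most $\lambda^n\le R$. It is unavoidable by Theorem~\ref{thm:space}, and \eqref{eq:final} follows.

For $2\le R<\lambda$ it is enough to show $f_d(2)\ge s$, and here Szlam's argument applies. By the Gilbert--Varshamov bound, there are at least $2^{d/6}\ge s$ binary vectors of length $d$ at mutual Hamming distance at least $d/4$. Scaling $s$ of them by $2/\sqrt d$ gives a $1$-separated set $K$ of diameter at most two. Take any coloring with no red $\ell_2$, and let $X\subset\R^m\subset\R^d$ be as in Lemma~\ref{lem:FW}. For each $z\in K$, at most $\alpha|X|$ points $x\in X$ have $x+z$ red. Since $s\alpha\le1/2$, some translate $x+K$ is blue.
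\end{proof}

\section{Finite witnesses and open problems}

The proofs of Theorems~\ref{thm:space} and~\ref{thm:plane} show that $\mathcal X$ is empty. By compactness, they have a finite form.

\begin{corollary}
For all $d\ge2$ and $n\ge1$, there are a $1$-separated collinear set $K$ of $n$ points and a finite set $Z\subset\F^d$ with the following property. Every subset of $Z$ that meets all congruent copies of $K$ in $Z$ contains two points at distance one.
\end{corollary}

Lemma~\ref{lem:smooth} fails on the circle, where the multipliers $\cos l\varphi$ do not decay. This is why the argument for Theorem~\ref{thm:main} does not reach the plane.

\begin{problem}
Is $f_2(R)=\Theta(\log R)$? Is there a fixed ratio for which geometric progressions of every length are unavoidable in $\E^2$?
\end{problem}

\begin{problem}
Do Theorems~\ref{thm:space} and~\ref{thm:plane} hold for points with transcendental coordinates?
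\end{problem}

\begin{problem}
Are there arbitrarily large finite sets $K\subset\E^2$ with $\E^2\to(K,K)$?
\end{problem}

\end{document}
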